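\documentclass[12pt,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{teor}{Theorem}[section]
\newtheorem{proposition}[teor]{Proposition}
\newtheorem{cor}[teor]{Corollary}
\newtheorem{lema}[teor]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[teor]{Definition}

\newcommand{\K}{\mathbb K}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\KK}{\mathscr K}
\newcommand{\e}{\varepsilon}
\newcommand{\da}{\leftrightarrows}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Iso}{Iso}

\begin{document}

\title[The isometry group of the Kadec space]{The isometry group of the Kadec space\\ is a universal L\'evy group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46B04, 46B28, 46A16, 22F50, 05D10}

\begin{abstract}
We study the group of linear isometries of the Kadec space $\KK$ of almost universal complemented disposition. Every separable Banach space $X$ with the metric approximation property is shown to be a $1$-complemented subspace of $\KK$ in such a way that the whole isometry group of $X$ extends to $\KK$, continuously and commuting with the projection. Hence $\Iso(\KK)$ contains every Polish group. We then prove that isometric embeddings endowed with norm one projections have the approximate Ramsey property, and that $\Iso(\KK)$ is a L\'evy group with a dense locally finite subgroup. In particular, it is extremely amenable. These last results also hold for $p$-Banach spaces, $0<p<1$.
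\end{abstract}

\maketitle

\section{Introduction}

This paper is about the symmetries of the Kadec space. Castillo and Moreno \cite{CM} propose to regard the spaces of Gurariy and Kadec as one object living in two categories: the arrows are isometric embeddings in the first, and isometric embeddings together with a norm one projection in the second. Their evidence concerns existence, uniqueness and universality. We show that the comparison extends to the dynamics of the isometry group, where much has been learnt about the Gurariy space. Let us first recall how the questions arose.\medskip

Spaces of almost universal disposition were introduced by Gurariy \cite{Gu} in connection with Mazur's rotations problem. Lusky \cite{Lu} proved that only one of them, $\mathcal G$, is separable, and Kubi\'s and Solecki \cite{KS} gave an elementary proof by a back-and-forth argument. Two theorems describe the size of the group $\Iso(\mathcal G)$, with the topology of pointwise convergence. Ben Yaacov \cite{BY} proved that it is \emph{universal}: it contains a copy of every Polish group. Barto\v sov\'a, Lopez-Abad, Lupini and Mbombo \cite{BLLM} proved that isometric embeddings of finite dimensional spaces have the approximate Ramsey property, and deduced that $\Iso(\mathcal G)$ is \emph{extremely amenable}: each of its continuous actions on a compact space has a fixed point. The corresponding Ramsey theory for $L_p$ is in \cite{FLMT}; see the survey \cite{CFR}.\medskip

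Complementably universal spaces go back to Pe\l czy\'nski \cite{P69,P71} and Kadec \cite{Ka}. There is, up to isomorphism, exactly one separable space with the bounded approximation property that contains all the others as complemented subspaces. Garbuli\'nska \cite{Ga} found a distinguished norm on it, which makes it isometrically unique and almost homogeneous for $1$-complemented finite dimensional subspaces. This is the space $\KK$ studied in \cite{CM} under the name of almost universal complemented disposition. Cabello S\'anchez, Castillo and Moreno \cite{CCM} constructed its $p$-Banach relatives $\KK_p$, $0<p<1$. We set $\KK_1=\KK$. We have found no results on the groups $\Iso(\KK_p)$ beyond almost homogeneity and its immediate consequences.\medskip

Our main results can be stated informally as follows. A \emph{double arrow} is an isometric embedding together with a norm one projection onto its range.

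\begin{itemize}
\item Every separable Banach space $X$ with the metric approximation property (MAP) admits a double arrow into $\KK$ along which $\Iso(X)$ extends, continuously and commuting with the projection (Theorem \ref{equiv}). Thus $\Iso(\KK)$ is a universal Polish group (Corollary \ref{univ}).
\item Double arrows between finite dimensional $p$-normed spaces have the approximate Ramsey property. Both the embedding and the projection are controlled in the operator norm (Theorem \ref{ramsey}).
\item For $0<p\leq 1$, the group $\Iso(\KK_p)$ is the closure of an increasing sequence of finite groups whose uniform measures concentrate. It is therefore a L\'evy group, and extremely amenable (Theorem \ref{levy}).
\end{itemize}

The obstacle in all three cases is the projection. The Gurariy space is built from the spaces $\ell_\infty^n$, which are injective, whereas the building blocks of $\KK$ are arbitrary, and an enlargement of them has to keep the projections already there. We therefore construct enlargements by prescribing their projections first. The main tool is the Dilation Lemma \ref{dilation}. It realizes a contraction-valued function on a finite group as the compression of an action by isometries, and it turns approximate relations satisfied by the function into approximate relations for embeddings and projections \emph{at the same time}. It does not use convexity.

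The general plan for the L\'evy property is the one used by Pestov \cite{Pe} for the Urysohn space: extend partial isometries to finite groups, using residual finiteness, and then pass to high powers of those groups. The extension step has to be approximate here, since Kurka and Malicki \cite[Proposition 4.6]{KM} show that its exact form already fails for isometries between lines.\medskip

Our results do not settle Mazur's problem, which is at the origin of the subject. The space $\KK$ is almost transitive but not transitive: it has smooth points, being separable, and non-smooth points, since it contains $\ell_1^2$.

\section{Recognizing the Kadec space}

The technical constructions are collected in the Appendix. Scalars are $\K=\mathbb R$ or $\mathbb C$, and $0<p\leq 1$ is fixed. All spaces are $p$-normed, that is, $\|x+y\|^p\leq\|x\|^p+\|y\|^p$. A \emph{contraction} is an operator of norm at most one.

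A double arrow $u:E\da X$ is a pair of contractions $u:E\to X$ and $\ov u:X\to E$ with $\ov uu=1_E$. The composition $vu$ has projection $\ov u\,\ov v$. We write $\D(E,X)$ for the set of double arrows $E\da X$, and
$$d(u,v)=\max\{\|u-v\|,\|\ov u-\ov v\|\}.$$
Then $d^p$ is a metric, and composing with a double arrow on either side does not increase it. A surjective isometry $g$ of $X$ acts on $\D(E,X)$ by $g\cdot u=(gu,\ov ug^{-1})$, and this action preserves $d$.

If $X_0\da X_1\da\cdots$ is a chain of double arrows, we identify each space with a subspace of the next one. The completion $X$ of the union comes with compatible double arrows $X_n\da X$, whose projections converge pointwise to the identity. When the $X_n$ are finite dimensional, the chain is called a \emph{skeleton} of $X$.

Spaces carrying an action of a large group will not come to us with a skeleton. We therefore need a criterion that does not ask for one.

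\begin{defn}\label{kadec}
A separable $p$-Banach space $X$ is a \emph{Kadec space} if there is a family $\mathscr A$ of double arrows from finite dimensional spaces into $X$, containing $0\da X$, with the following properties.
\begin{enumerate}
\item[(K1)] For every finite set $S\subset X$ and every $\e>0$ there is $u\in\mathscr A$ such that $\|u\ov ux-x\|\leq\e$ for all $x\in S$.
\item[(K2)] For every $u:E\da X$ in $\mathscr A$, every $v:E\da F$ with $F$ finite dimensional and every $\e>0$, there are contractions $w:F\to X$ and $\ov w:X\to F$ such that $\|\ov ww-1_F\|\leq\e$ and $\|wv-u\|\leq\e$.
\end{enumerate}
\end{defn}

It is enough to check (K1) for subsets of a dense set. Applied to a basis, it gives approximation in operator norm on any finite dimensional subspace.

The spaces of \cite{Ga,CM,CCM} mentioned above are Kadec spaces, with $\mathscr A$ the arrows of a skeleton. Indeed, in the situation of (K2) they provide a $(1+\delta)$-isometric $J:F\to X$ with $Jv=u$, and a projection $Q$ onto $J(F)$ with $\|Q\|\leq1+\delta$. One takes $w=(1+\delta)^{-1}J$ and $\ov w=(1+\delta)^{-2}J^{-1}Q$.

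The next result is a variant of the uniqueness theorem of \cite{Ga}, and its proof follows the pattern of \cite{KS}.

\begin{proposition}\label{unique}
For each $p$, any two Kadec spaces are isometric.
\end{proposition}

\begin{proof}
Write $|\cdot|=\|\cdot\|^p$ and $\e_n=2^{-n}$. Let $X$ and $X'$ be Kadec spaces, and fix a dense sequence in each. Put $X_n=X$ for $n$ even and $X_n=X'$ for $n$ odd.

We construct arrows $u_n:E_n\da X_n$ in the corresponding families, and contractions $f_n:E_n\to X_{n+1}$, $g_n:X_{n+1}\to E_n$ with $|g_nf_n-1|<\e_n$. Writing $\pi_n=u_n\ov{u_n}$ and $T_n=f_n\ov{u_n}$, they will satisfy:
\begin{enumerate}
\item[(a)] $|\pi_nx-x|\leq\e_n$ for the first $n$ terms $x$ of the dense sequence of $X_n$;
\item[(b)] $|\pi_{n+1}T_n-T_n|\leq\e_n$;
\item[(c)] $|T_{n+1}T_n-\pi_n|\leq2\e_n$.
\end{enumerate}

Start with $E_0=0$. Given $u_n,f_n,g_n$, use (K1) to choose $u_{n+1}$ satisfying (a), (b) and $|g_n\pi_{n+1}f_n-1|<\e_n$. Put $a=\ov{u_{n+1}}f_n$ and $b=g_nu_{n+1}$. The maps
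$$i(e)=(e,ae),\qquad j(y)=(by,y),$$
together with the coordinate projections, are double arrows from $E_n$ and $E_{n+1}$ into $E_n\oplus_\infty E_{n+1}$, and $|ja-i|=|ba-1|<\e_n$. Property (K2), applied to $u_n$ and $i$, gives contractions $w,\ov w$ with $|\ov ww-1|<\e_{n+1}$ and $|wi-u_n|\leq\e_n$. Set $f_{n+1}=wj$ and $g_{n+1}=\ov j\,\ov w$. Then $|g_{n+1}f_{n+1}-1|<\e_{n+1}$. Since $T_{n+1}T_n=wja\ov{u_n}$, condition (c) holds.

From (b) and (c) we get
\begin{align*}
|T_{n+2}\pi_n-T_n|&\leq|T_{n+2}(\pi_n-T_{n+1}T_n)|+|(T_{n+2}T_{n+1}-\pi_{n+1})T_n|\\
&\quad+|\pi_{n+1}T_n-T_n|\leq4\e_n.
\end{align*}
By (a), the sequences $(T_{2n})$ and $(T_{2n+1})$ are pointwise Cauchy on dense sets. They therefore converge pointwise to contractions $X\to X'$ and $X'\to X$. By (a) and (c), these are inverse to each other.
\end{proof}

We write $\KK_p$ for the Kadec space and $\KK$ for $\KK_1$. The constructions below also reprove that it exists.

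Each of those constructions is a chain, built by carrying out a list of \emph{tasks}. Every stage adds countably many tasks to the list, and each task can be carried out at any later stage. The usual enumeration then ensures that all of them are eventually carried out.

\section{Universality}

In this section $p=1$. Let $G$ be a separable metrizable group. A \emph{$G$-space} is a Banach space on which $G$ acts by linear isometries with continuous orbit maps. A double arrow between $G$-spaces is \emph{equivariant} if both of its maps commute with $G$.

\begin{teor}\label{equiv}
Let $X$ be a separable $G$-space with the MAP. Then $\KK$ can be made into a $G$-space admitting an equivariant double arrow $X\da\KK$.
\end{teor}

The hypothesis is necessary, since $1$-complemented subspaces of $\KK$ have the MAP.

\begin{proof}
We build a chain $X=X_0\da X_1\da\cdots$ of separable $G$-spaces with the MAP and equivariant double arrows. Each step is an application of Lemma \ref{enlarge}(1), and so also produces a double arrow $w:F\da X_{n+1}$ with $F$ finite dimensional. These arrows and $0\da X_0$ will be called \emph{marked}. An arrow into $X_m$ is regarded as an arrow into every later space.

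Fix a countable dense set in each $X_m$ as soon as it is constructed. There are two kinds of tasks, and we describe how to carry them out at a stage $n\geq m$.\medskip

$i)$ \emph{Approximation.} The data are a finite subset $S$ of the dense set of $X_m$ and $k\in\N$. Choose a finite rank contraction $R$ on $X_n$ with $\|Rx-x\|\leq1/k$ on $S$. Apply Lemma \ref{enlarge}(1) with $F=R(X_n)$, with $a$ the inclusion, $b=R$ and $\e=1/k$. We obtain $w:F\da X_{n+1}$ with $\|wbx-x\|\leq2/k$ on $S$. Since $w\ov w$ fixes $wbx$,
$$\|w\ov wx-x\|\leq4/k\qquad(x\in S).$$

$ii)$ \emph{Extension.} The data are a marked arrow $u:E\da X_m$, an arrow $v:E\da F$ from the countable family $\mathscr V(E)$ of Lemma \ref{countable}, and $k\in\N$. Apply Lemma \ref{enlarge}(1) with $a=u\ov v$, $b=v\ov u$, $S=u(B_E)$ and $\e=1/k$. Here $abu=u$ and $bu=v$, so the resulting arrow satisfies $\|wv-u\|\leq1/k$.\medskip

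Let $X_\infty$ be the completion of the union. The action of $G$ extends to it by isometries. The orbit maps are continuous on a dense subspace, hence everywhere, and $X\da X_\infty$ is equivariant. The marked arrows satisfy (K1) by $i)$, and (K2) by $ii)$ and Lemma \ref{countable}. By Proposition \ref{unique}, $X_\infty$ is isometric to $\KK$.
\end{proof}

If no projection is required, the approximation property can be dropped.

\begin{cor}\label{univ}
Every separable Banach space $X$ embeds isometrically into $\KK$ so that there is a topological group embedding $\Iso(X)\to\Iso(\KK)$ sending each isometry to an extension of it. Every Polish group is topologically isomorphic to a closed subgroup of $\Iso(\KK)$.
\end{cor}

\begin{proof}
The group $G=\Iso(X)$ acts continuously on the compact metrizable space $(B_{X^*},w^*)$. Thus $C(B_{X^*})$ is a separable $G$-space with the MAP, and it contains $X$ equivariantly. Apply Theorem \ref{equiv}. The resulting homomorphism is a topological embedding because restriction to $X$ is a continuous inverse.

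For the second assertion we use Teleman's observation \cite{Te}. Let $\varrho\leq1$ be a right invariant metric on a Polish group $G$, and let $\varphi=\varrho(\cdot,1)$. Under the translations $(g\varphi)(h)=\varphi(g^{-1}h)$ one has $\|g\varphi-\varphi\|_\infty=\varrho(g,1)$. So $G$ embeds into the isometry group of the closed span of these translates, which is separable. Polish subgroups of Polish groups are closed.
\end{proof}

\section{Finite groups and the Ramsey property}

We return to $0<p\leq1$.

\begin{defn}
A \emph{system} $(Y,H)$ is a finite dimensional space $Y$ with an action of a finite group $H$ by linear isometries. An \emph{extension} $j:(Y,H)\to(Z,\Gamma)$ consists of an inclusion of groups $H\subset\Gamma$ and a double arrow $j:Y\da Z$ both of whose maps commute with $H$.
\end{defn}

Extensions can be composed. They satisfy $h\cdot(ju)=j(h\cdot u)$ for $h\in H$ and $u\in\D(E,Y)$, so approximate relations between arrows persist in later extensions.

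Our first lemma says that a contraction can be approximated by an element of a finite group wherever another contraction almost undoes it.

\begin{lema}[Symmetrization Lemma]\label{symm}
For every $0<\e<1$ there is $\delta=\delta(\e,p)>0$ with the following property. Given a system $(Y,H)$ and contractions $A,B$ on $Y$, there are an extension $j:(Y,H)\to(Z,\Gamma)$ and $s\in\Gamma$ such that:
\begin{enumerate}
\item $\|sjy-jAy\|\leq\e$ whenever $\|y\|\leq1$ and $\|BAy-y\|\leq\delta$;
\item if $A=\beta\ov\alpha$ and $B=\alpha\ov\beta$ for some $\alpha,\beta\in\D(E,Y)$, then $d(s\cdot j\alpha,j\beta)\leq\e$.
\end{enumerate}
\end{lema}

\begin{proof}
Choose $N\in\N$ so that $\delta=1/N$ satisfies $2^{1/p}(2^{1/p}\delta)^{1/2}\leq\e$.\medskip

$i)$ \emph{The free product.} Let $s$ be a generator of $\Z$. Every element of $H*\Z$ has a unique reduced expression
$$x=h_0s^{e_1}h_1\cdots s^{e_l}h_l,$$
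where $h_i\in H$, $e_i=\pm1$, and $h_i\neq1$ whenever $e_{i+1}=-e_i$. We call $\ell(x)=l$ its length. With $A_1=A$ and $A_{-1}=B$, define the contraction
$$T_0(x)=h_0A_{e_1}h_1\cdots A_{e_l}h_l.$$
Multiplication by $s^{\pm1}$ on either side changes the length by one.

If there is no cancellation in $xs$, then $T_0(xs)=T_0(x)A$. Otherwise $T_0(x)=T_0(xs)B$. In both cases
\begin{equation}\label{right}
\|T_0(xs)y-T_0(x)Ay\|\leq\|y-BAy\|.
\end{equation}
In the same way, either $T_0(s^{-1}x)=BT_0(x)$ or $T_0(x)=AT_0(s^{-1}x)$. In the situation of (2) we have $\ov\alpha B=\ov\beta$ and $\ov\beta A=\ov\alpha$, so in both cases
\begin{equation}\label{left}
\ov\alpha\,T_0(s^{-1}x)=\ov\beta\,T_0(x).
\end{equation}

$ii)$ \emph{A finite quotient.} The set $W=\{x:\ell(x)\leq N\}$ is finite, and $H*\Z$ is residually finite \cite{Gr}. So there is a homomorphism $q$ onto a finite group $\Gamma$ that is injective on $W$. We regard $H$ as a subgroup of $\Gamma$, and write $s$ for $q(s)$. Define
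$$T(q(x))=\Big(1-\frac{\ell(x)}N\Big)T_0(x)\qquad(x\in W),$$
and $T=0$ outside $q(W)$. This function satisfies the hypotheses of the Dilation Lemma \ref{dilation}. Let $j$ be the extension that the lemma provides.\medskip

$iii)$ \emph{The estimates.} Let $k\in\Gamma$. If one of $T(k)$ and $T(ks)$ is nonzero, then $k=q(x)$ for some $x$ such that both $x$ and $xs$ belong to $W$. The two scalar factors then differ by $1/N$. For $y$ as in (1), inequality \eqref{right} gives
$$\|T(ks)y-T(k)Ay\|\leq2^{1/p}\delta\qquad(k\in\Gamma).$$
Part (a) of the Dilation Lemma yields (1).

In the situation of (2) we have $BA\alpha=\alpha$ and $A\alpha=\beta$, so (1) gives $\|sj\alpha-j\beta\|\leq\e$. The same argument with \eqref{left} shows that $\|\ov\alpha\,T(s^{-1}k)-\ov\beta\,T(k)\|\leq\delta$ for every $k\in\Gamma$. Part (b) of the Dilation Lemma yields $\|\ov\alpha\,\ov js^{-1}-\ov\beta\,\ov j\|\leq\sqrt\delta\leq\e$.
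\end{proof}

From now on $\mu$ denotes the uniform probability measure on a finite group.

\begin{lema}[Concentration Lemma]\label{conc}
Given a system $(Y,H)$ and $\e>0$, there is an extension $j:(Y,H)\to(Z,\Gamma)$ with the following property. Any two sets $U,V\subset\Gamma$ with $\mu(U),\mu(V)\geq\e$ contain elements $\gamma\in U$ and $\gamma'\in V$ such that $d(\gamma\cdot j,\gamma'\cdot j)\leq\e$.
\end{lema}

\begin{proof}
Let $\Gamma=H^n$, with $H$ embedded diagonally. Let $\rho$ be the normalized Hamming metric on $\Gamma$. It is invariant under inversion and under left and right translations. For $\gamma=(\gamma_1,\dots,\gamma_n)$ consider the operator
$$M(\gamma)=\frac1n\sum_{i=1}^n\gamma_i$$
on $Y$. When $p<1$ it need not be a contraction. However, the operator quasi-norm on the finite dimensional space $\mathfrak L(Y)$ is equivalent to a norm. So there is a constant $C$, independent of $n$, such that
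$$\|M(\gamma)-M(\gamma')\|\leq C\rho(\gamma,\gamma').$$
Since $M(h)=h$ for $h\in H$, we get $\|M(\gamma)\|^p\leq1+C^p\rho(\gamma,H)^p$. Hence
$$T(\gamma)=\big(1+C^p\rho(\gamma,H)^p\big)^{-1/p}M(\gamma)$$
is a contraction. The function $\rho(\cdot,H)$ is invariant under multiplication by $H$ on either side, so $T$ satisfies the hypotheses of the Dilation Lemma. Let $j$ be the resulting extension.

The function $T$ has a modulus of continuity with respect to $\rho$ that does not depend on $n$. By the invariance of $\rho$ and both parts of the Dilation Lemma, there is $t>0$, independent of $n$, such that
$$\rho(\gamma,\gamma')<t\quad\Longrightarrow\quad d(\gamma\cdot j,\gamma'\cdot j)\leq\e.$$
Finally, the concentration inequality for product measures (see \cite{Le}) says that $\mu(U)\mu(V)\leq\exp(-nt^2)$ whenever $\rho(U,V)\geq t$. It suffices to take $n$ with $\exp(-nt^2)<\e^2$.
\end{proof}

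\begin{teor}[Approximate Ramsey property]\label{ramsey}
Let $E$ and $F$ be finite dimensional $p$-normed spaces, $r\in\N$ and $\e>0$. There is a finite dimensional $p$-normed space $Z$ with the following property. For every colouring of $\D(E,Z)$ with $r$ colours there are $w\in\D(F,Z)$ and a colour such that each $w\alpha$, $\alpha\in\D(E,F)$, is within distance $\e$ of a double arrow of that colour.
\end{teor}

\begin{proof}
We may assume that $\D(E,F)$ is not empty. Fix $0<\eta<1$ with $3^{1/p}\eta\leq\e$, and let $\alpha_1,\dots,\alpha_m$ be an $\eta$-net of the compact set $\D(E,F)$. After $m$ applications of Lemma \ref{symm}(2) we have an extension $i:(F,\{1\})\to(Y,H)$ and $s_1,\dots,s_m\in H$ such that
$$d(s_l\cdot i\alpha_1,i\alpha_l)\leq\eta\qquad(1\leq l\leq m).$$
Let $j:(Y,H)\to(Z,\Gamma)$ be given by Lemma \ref{conc} for the number $\min\{\eta,1/r,1/m\}$.

Given a colouring of $\D(E,Z)$, assign to $\gamma\in\Gamma$ the colour of $\gamma\cdot ji\alpha_1$. Some colour class $U\subset\Gamma$ has $\mu(U)\geq1/r$. Hence the set
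$$V=\{\gamma\in\Gamma:\ d(\gamma\cdot j,\gamma'\cdot j)>\eta\ \text{ for all }\gamma'\in U\}$$
has $\mu(V)<1/m$. The sets $Vs_l^{-1}$ do not cover $\Gamma$, so there is $\gamma$ such that $\gamma s_l\notin V$ for every $l$. Put $w=\gamma\cdot ji$.

Let $\alpha\in\D(E,F)$. Choose $l$ with $d(\alpha,\alpha_l)\leq\eta$, and then $\gamma'\in U$ with $d(\gamma s_l\cdot j,\gamma'\cdot j)\leq\eta$. In the list
$$w\alpha,\qquad\gamma\cdot ji\alpha_l,\qquad\gamma s_l\cdot ji\alpha_1,\qquad\gamma'\cdot ji\alpha_1,$$
consecutive terms are within distance $\eta$. The last one has the colour of $U$.
\end{proof}

\section{Digression on uniformly complemented subspaces}

Since Theorem \ref{ramsey} controls the projections in norm, it can be used in a Banach space and in its dual simultaneously. Here is an instance that does not mention groups.

\begin{proposition}
Let $X$ be a Banach space and $C\geq1$. Suppose that for every finite dimensional normed space $Z$ there are operators $u:Z\to X$ and $v:X\to Z$ with $vu=1_Z$, $\|u\|\leq1$ and $\|v\|\leq C$. Then for every finite dimensional normed space $F$ and every $\e>0$ there are $U:F\to X$ and $V:X\to F$ with $VU=1_F$, and a number $c\leq C$, such that
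$$\big|\|Ux\|-1\big|\leq\e,\qquad\big|\|V^*x^*\|-c\big|\leq\e$$
for all norm one $x\in F$ and $x^*\in F^*$.
\end{proposition}

\begin{proof}
Fix $\delta>0$ and divide $[1/C,1]\times[1,C]$ into $r$ rectangles with sides at most $\delta$. Take $Z$ from Theorem \ref{ramsey}, applied with $p=1$ to $\K$, $F$, $r$ and $\delta$. Take $u,v$ as in the hypothesis.

A double arrow $\K\da Z$ is a pair $(z,z^*)$ of norm one elements with $z^*(z)=1$. Colour it by the rectangle containing $(\|uz\|,\|v^*z^*\|)$. Let $w$ be given by the theorem, and let $(\lambda,\lambda')$ be a point of the selected rectangle. Every norm one $x\in F$, and every norm one $x^*\in F^*$, is part of a double arrow $\K\da F$. Therefore
$$\big|\|uwx\|-\lambda\big|\leq2\delta,\qquad\big|\|(\ov wv)^*x^*\|-\lambda'\big|\leq(1+C)\delta.$$
For $\delta$ small, take $U=\lambda^{-1}uw$, $V=\lambda\ov wv$ and $c=\lambda\lambda'$.
\end{proof}

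\section{The L\'evy property}

A topological group $G$ is a \emph{L\'evy group} if it has an increasing sequence of compact subgroups $G_n$, with dense union, whose normalized Haar measures $\mu_n$ concentrate. This means that
$$\mu_n(G_n\cap U_nO)\longrightarrow1$$
for every neighbourhood $O$ of the identity and all Borel sets $U_n\subset G_n$ with $\inf_n\mu_n(U_n)>0$. Using $OU_n$ instead gives the same notion, by inversion. Gromov and Milman \cite{GM} proved that L\'evy groups are extremely amenable.

\begin{teor}\label{levy}
Let $0<p\leq1$. The group $\Iso(\KK_p)$ is a L\'evy group, and the subgroups $G_n$ can be chosen finite. In particular, it has a dense locally finite subgroup and it is extremely amenable.
\end{teor}

\begin{proof}
We build a chain of extensions $(Y_n,H_n)\to(Y_{n+1},H_{n+1})$, starting with $Y_0=0$ and $H_0=\{1\}$. Let $P_m$ denote the projection onto $Y_m$ from any later space of the chain, or from the completion $Y_\infty$ of the union.

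For $n$ odd, we obtain the next system from Lemma \ref{conc} with $\e=1/n$. For $n$ even, we carry out one of the following tasks, with $m\leq n$.
\begin{itemize}
\item The datum is an arrow $v:Y_m\da F$ in $\mathscr V(Y_m)$. Apply Lemma \ref{enlarge}(2) to $(Y_n,H_n)$ with $a=\ov v$ and $b=vP_m$. This gives $w:F\da Y_{n+1}$ such that $wv$ is the inclusion of $Y_m$.
\item The data are a pair $(A,B)$ from a fixed countable dense set of pairs of contractions on $Y_m$, and an integer $k\geq2$. Apply Lemma \ref{symm} to $(Y_n,H_n)$, the contractions $AP_m$ and $BP_m$, and $\e=1/k$.
\end{itemize}

The arrows $Y_n\da Y_\infty$ satisfy (K1). They satisfy (K2) by the tasks of the first kind and Lemma \ref{countable}. So we may identify $Y_\infty$ with $\KK_p$. The group $H_n$ acts compatibly on all the later spaces, and therefore on $\KK_p$. Its images in $\Iso(\KK_p)$ form an increasing sequence of finite groups.\medskip

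$i)$ \emph{Density.} Let $g\in\Iso(\KK_p)$, let $S$ be a finite subset of the unit ball of some $Y_l$, and let $k\geq2$. Put $\delta=\delta(1/k,p)$. Since $P_m$ tends to the identity pointwise, for large $m\geq l$ the contractions $A=P_mg|_{Y_m}$ and $B=P_mg^{-1}|_{Y_m}$ satisfy
$$\|Ay-gy\|<1/k,\qquad\|BAy-y\|<\delta\qquad(y\in S).$$
The inequalities are strict, so they also hold for some pair $(A,B)$ of the countable dense set. The corresponding task produced an element $s$ of some $H_n$ with $\|sy-Ay\|\leq1/k$ on $S$. Thus $\|sy-gy\|\leq2^{1/p}/k$ on $S$. This shows that the union of the groups is dense.\medskip

$ii)$ \emph{Concentration.} The sets
$$O=\{g\in\Iso(\KK_p):\|(g-1)|_{Y_m}\|\leq\e\}$$
form a base of neighbourhoods of the identity. Let $n\geq\max\{m,1/\e\}$ be odd, and let $U\subset H_{n+1}$ satisfy $\mu(U)\geq1/n$. If $\gamma\in U$ and $\gamma'\in H_{n+1}$ satisfy $\|(\gamma-\gamma')|_{Y_n}\|\leq1/n$, then $\gamma'$ acts as an element of $\gamma O$. By Lemma \ref{conc}, the elements of $H_{n+1}$ that do not act as elements of $UO$ form a set of measure less than $1/n$.

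The uniform measure of a finite group is carried to the uniform measure of any of its quotients. So the images of $H_2,H_4,H_6,\dots$ are the required subgroups.
\end{proof}

The space $\KK$ is isomorphic to Pe\l czy\'nski's universal space with a basis (see \cite{CM,Ga}). Thus that space has an equivalent norm whose isometry group is extremely amenable and contains every Polish group.

\section{Open ends}

\begin{enumerate}
\item Is $\Iso(\KK_p)$ universal when $p<1$? The proof of Lemma \ref{enlarge}(1) takes convex combinations of contractions, and uses the MAP of $C(M,F)$.
\item Castillo and Moreno \cite{CM} ask for reflexive spaces of almost universal complemented disposition with respect to smaller classes of finite dimensional spaces. Which classes of uniformly convex spaces satisfy Theorem \ref{ramsey}? The supremum norms used here give no information about this.
\item Is every separable $p$-Banach space whose isometries act transitively on the unit sphere a Hilbert space? For $p=1$ this is Mazur's problem. We do not know the answer for $p<1$ either.
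\end{enumerate}

\section{Appendix: Basic constructions}

\subsection{Countably many double arrows suffice}

\begin{lema}\label{countable}
For each finite dimensional space $E$ there is a countable family $\mathscr V(E)$ of double arrows from $E$ into finite dimensional spaces with the following property. If an arrow $u:E\da X$ satisfies \textup{(K2)} for all $v\in\mathscr V(E)$, then it satisfies \textup{(K2)} for all $v$.
\end{lema}

\begin{proof}
A double arrow from $E$ into a $k$-dimensional space is described by a $p$-norm on $\K^k$ and two matrices. These triples form a separable metric space, if $p$-norms are compared uniformly on the Euclidean sphere. Choose a countable dense subset for each $k$.

Given $v:E\da F$ and $\delta>0$, there is then $v':E\da F'$ in the family such that $F'$ has the same underlying vector space as $F$, the formal identity has norm at most $1+\delta$ in both directions, and $\|v-v'\|\leq\delta$. Suppose $w,\ov w$ satisfy (K2) for $v'$ with error $\delta$. Then $(1+\delta)^{-1}w$ and $(1+\delta)^{-1}\ov w$ are contractions for $F$. They satisfy (K2) for $v$ with an error that tends to $0$ with $\delta$.
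\end{proof}

\subsection{Equivariant enlargements}

The following lemma takes the place of the push-out.

\begin{lema}\label{enlarge}
Let $G$ act on $X$ by linear isometries. Let $F$ be finite dimensional, and let $a:F\to X$ and $b:X\to F$ be contractions.
\begin{enumerate}
\item Suppose that $p=1$, that $G$ is separable and metrizable, and that $X$ is a separable $G$-space with the MAP. Let $S\subset X$ be compact and $\e>0$. There are a separable $G$-space $X'$ with the MAP, an equivariant double arrow $j:X\da X'$ and a double arrow $w:F\da X'$ such that
$$\|wbx-jx\|\leq\|abx-x\|+\e\qquad(x\in S).$$
\item Suppose that $0<p\leq1$ and that $(X,G)$ is a system. There are an extension $j:(X,G)\to(X',G)$ and a double arrow $w:F\da X'$ such that $wbx=jx$ whenever $abx=x$.
\end{enumerate}
\end{lema}

\begin{proof}
The group acts on bounded functions defined on $G$ by $(g\varphi)(h)=\varphi(g^{-1}h)$. For $x\in X$ define $\varphi_x:G\to F$ by $\varphi_x(h)=b(h^{-1}x)$. Then $\|\varphi_x\|_\infty\leq\|x\|$ and $g\varphi_x=\varphi_{gx}$.\medskip

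(1) Let $\varrho$ be a compatible right invariant metric on $G$. Since $S$ is compact, there is $r>0$ such that $\|h^{-1}x-x\|\leq\e$ whenever $x\in S$ and $\varrho(h,1)<r$. Put
$$\kappa(h)=\max\{0,1-\varrho(h,1)/r\}.$$
Right invariance gives $\|g\kappa-\kappa\|_\infty\leq\varrho(g,1)/r$.

Let $\mathscr C$ be the closed unital self-adjoint subalgebra of $\ell_\infty(G)$ generated by the translates of $\kappa$ and by the coordinates of the functions $\varphi_x$ in a basis of $F$. It is invariant under $G$. The generators have continuous orbit maps, so all the elements of $\mathscr C$ do. It is separable, because $G$ and $X$ are. Hence $\mathscr C=C(M)$ for a compact metrizable space $M$ into which $G$ maps with dense range.

The $F$-valued functions with coordinates in $\mathscr C$ form a $G$-space $\mathscr C(F)$ isometric to $C(M,F)$. This space has the MAP, by partitions of unity. Set $X'=X\oplus_\infty\mathscr C(F)$ and
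\begin{align*}
jx&=(x,\varphi_x),&\ov j(x,\varphi)&=x,\\
wf&=\big(af,\ \kappa f+(1-\kappa)\varphi_{af}\big),&\ov w(x,\varphi)&=\varphi(1).
\end{align*}
All four maps are contractions, and $j$ is an equivariant double arrow. Since $\kappa(1)=1$, we have $\ov ww=1_F$. Finally,
\begin{equation}\label{diff}
wbx-jx=\big(abx-x,\ \kappa\,(bx-\varphi_x)+(1-\kappa)\varphi_{abx-x}\big).
\end{equation}
If $x\in S$ and $\kappa(h)\neq0$, then $\|bx-\varphi_x(h)\|\leq\e$. The required estimate follows.\medskip

(2) Take $X'=X\oplus_\infty\ell_\infty(G,F)$, let $\kappa$ be the characteristic function of $\{1\}$, and use the same formulas. The map $w$ is a contraction because $\kappa$ takes only the values $0$ and $1$. Now $\kappa\,(bx-\varphi_x)=0$, so \eqref{diff} vanishes when $abx=x$.
\end{proof}

\subsection{Dilations}

Realizing an operator-valued function as the compression of a translation action is the classical idea of Naimark and Sz.-Nagy. With the supremum norm this gives part (a) below, but not part (b). We enlarge the norm so as to obtain both, at the price of a square root.

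\begin{lema}[Dilation Lemma]\label{dilation}
Let $(Y,H)$ be a system and let $\Gamma$ be a finite group containing $H$. Let $T$ be a function from $\Gamma$ to the contractions on $Y$ such that
$$T(1)=1_Y,\qquad T(h\gamma h')=hT(\gamma)h'\qquad(h,h'\in H,\ \gamma\in\Gamma).$$
There is an extension $j:(Y,H)\to(Z,\Gamma)$ with $\ov j\gamma j=T(\gamma)$ such that the following hold for all $\gamma,\gamma'\in\Gamma$ and $0\leq\eta\leq1$.
\begin{enumerate}
\item[(a)] If $y,y'\in B_Y$ and $\|T(k\gamma)y-T(k\gamma')y'\|\leq\eta$ for every $k\in\Gamma$, then
$$\|\gamma jy-\gamma'jy'\|\leq2^{1/p}\sqrt\eta.$$
\item[(b)] If $P,P'$ are contractions from $Y$ into a finite dimensional space $E$ and $\|PT(\gamma k)-P'T(\gamma'k)\|\leq\eta$ for every $k\in\Gamma$, then
$$\|P\ov j\gamma-P'\ov j\gamma'\|\leq\sqrt\eta.$$
\end{enumerate}
\end{lema}

\begin{proof}
Let $\Gamma$ act on functions $\Gamma\to Y$ by $(\gamma\varphi)(k)=\varphi(\gamma^{-1}k)$. Define $(jy)(k)=T(k^{-1})y$ and $\ov j\varphi=\varphi(1)$. Let $Z$ be the linear span of the functions $\gamma jy$ with $\gamma\in\Gamma$ and $y\in Y$.

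We have $\ov j\gamma j=T(\gamma)$, and in particular $\ov jj=1_Y$. For $h\in H$, the identity $T(k^{-1}h)=T(k^{-1})h$ shows that $hj=jh$. The identity $T(h\gamma)=hT(\gamma)$ shows that $\ov jh=h\ov j$ on $Z$. Note also that
$$\|\varphi\|_\infty=\max_{k\in\Gamma}\|\ov jk\varphi\|.$$

Let $\mathscr D$ be the collection of all operators $D=P\ov j\gamma-P'\ov j\gamma'$ on $Z$, where $\gamma,\gamma'\in\Gamma$ and $P,P'$ are contractions from $Y$ into some $\K^n$ with a $p$-norm. Put
$$m(D)=\max_{k\in\Gamma}\|Dkj\|=\max_{k\in\Gamma}\|PT(\gamma k)-P'T(\gamma'k)\|.$$
For $k\in\Gamma$ we have $Dk\in\mathscr D$ and $m(Dk)=m(D)$. Every $\varphi\in Z$ has the form $\sum_kkjy_k$, and then
\begin{equation}\label{span}
\|D\varphi\|\leq m(D)\Big(\sum_k\|y_k\|^p\Big)^{1/p}.
\end{equation}
In particular $D=0$ when $m(D)=0$. We endow $Z$ with
$$\|\varphi\|=\max\Big\{\|\varphi\|_\infty,\ \sup\Big\{\frac{\|D\varphi\|}{\sqrt{m(D)}}:D\in\mathscr D,\ 0<m(D)\leq1\Big\}\Big\}.$$
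This is finite by \eqref{span}, and it is a $\Gamma$-invariant $p$-norm. The map $\ov j$ is a contraction. So is $j$, because $\|jy\|_\infty\leq\|y\|$ and $\|Djy\|\leq m(D)\|y\|$. Thus $j$ is an extension.

Part (b) is built into the definition of the norm. For (a), put $\varphi=\gamma jy-\gamma'jy'$. The hypothesis says that $\|\varphi\|_\infty\leq\eta$. For $D\in\mathscr D$ we have two estimates:
$$\|D\varphi\|\leq2^{1/p}\|\varphi\|_\infty\leq2^{1/p}\eta\qquad\text{and}\qquad\|D\varphi\|\leq2^{1/p}m(D).$$
Their geometric mean gives $\|D\varphi\|\leq2^{1/p}\sqrt{\eta\,m(D)}$. Hence $\|\varphi\|\leq2^{1/p}\sqrt\eta$.
\end{proof}

\end{document}
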